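# Poincaré inequalities for nonlocal gradients with heterogeneous horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlocal gradient $D_\delta$ whose interaction radius $\delta(x)$ depends on the position and does not exceed the distance to the boundary. First, we prove the $L^p$-Poincaré inequality on every bounded Lipschitz domain, for all $p\in(1,\infty)$ and every horizon $\delta\in C^1(\mathbb R^n)$. In particular, only constants have zero heterogeneous nonlocal gradient. This answers a question of Kreisbeck and Schönberger, who needed a smallness assumption on $\delta$. Second, we treat horizons comparable to the distance to the boundary. Third, for $p\le2$ we show that one constant serves all $1$-Lipschitz horizons, including those that vanish on parts of the domain. An example shows that the slope restriction in this last result cannot simply be dropped. The proofs combine Fourier multiplier estimates with a maximum principle for the Green potential of $\nabla u$.

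## 1. Introduction

Nonlocal gradients replace the derivative by a weighted mean of difference quotients. The model case is the Riesz fractional gradient [SS]. Versions with a finite interaction range, the *horizon*, were developed for elasticity in [BCM] and extended to general radial kernels in [BMS]. The resulting function spaces are generalized Bessel potential spaces [HKM].

With a constant horizon, boundary data must be prescribed on a collar around the body. Classical boundary conditions become available if the horizon shrinks to zero at the boundary. This idea appears in peridynamics [SLS] and has been analyzed for energies of Gagliardo type [TD, SD]. Kreisbeck and Schönberger [KS2] implemented it for gradients. For a bounded connected Lipschitz domain $\Omega\subset\mathbb R^n$, a radial kernel $\rho$ supported in the unit ball, and $0<\delta\le\operatorname{dist}(\cdot,\partial\Omega)$, they consider

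$$
D_\delta u(x)=\delta(x)^{-n}\int_\Omega\frac{u(y)-u(x)}{|y-x|}\,\frac{y-x}{|y-x|}\,\rho\Big(\frac{y-x}{\delta(x)}\Big)\,dy .\tag{1.1}
$$

For smooth horizons that decay rapidly at $\partial\Omega$, they prove density and trace theorems for the space

$$H^{\rho(\cdot),p}(\Omega)=\{u\in L^p(\Omega):D_\delta u\in L^p(\Omega;\mathbb R^n)\}.$$

They also show that the null space of $D_\delta$ is finite-dimensional. Under an additional smallness assumption on $\delta$, they identify it with the constants and deduce the Poincaré inequality

$$
\|u-(u)_\Omega\|_{L^p(\Omega)}\le C\|D_\delta u\|_{L^p(\Omega)},\tag{1.2}
$$

where $(u)_\Omega$ is the mean of $u$. This inequality supplies the coercivity in their existence theory for nonlocal hyperelasticity. Whether the smallness assumption is needed is left open in [KS2, Section 1.3(g)]. We show that it is not.

### 1.1. Overview of the main results

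We extend $\delta$ by zero outside $\Omega$. We also allow it to vanish inside $\Omega$, with $D_\delta u=\nabla u$ on $\{\delta=0\}$.

First, (1.2) holds for all $p\in(1,\infty)$ and every horizon $\delta\in C^1(\mathbb R^n)$, whatever its size and slope (Corollary 4.3). This covers the horizons of [KS2], and Corollary 4.4 answers the question above, including the version with partial Dirichlet conditions.

Second, let $\delta$ be Lipschitz and comparable to $\operatorname{dist}(\cdot,\partial\Omega)$. Then

$$
\|u-(u)_\Omega\|_{L^p(\Omega)}\le C\,\|\operatorname{dist}(\cdot,\partial\Omega)\,D_\delta u\|_{L^p(\Omega)}.\tag{1.3}
$$

This holds for all $p\in(1,\infty)$ on $C^1$ domains, and for $3/2\le p\le3$ on Lipschitz domains (Corollary 4.3).

Third, for $1<p\le2$, inequality (1.2) holds for all $1$-Lipschitz horizons with a constant depending only on $\Omega$, $p$ and $\rho$ (Corollary 5.3). Examples are $\delta=\operatorname{dist}(\cdot,K\cup\Omega^c)$ for any closed set $K$, so the interface between the local and nonlocal regions may be arbitrary. Proposition 5.4 shows that, in general, no single constant works for all smooth horizons.

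### 1.2. Discussion and method of proof

For a Gagliardo-type energy it is clear that only constants have zero energy. The integrand of (1.1), however, changes sign. Cancellation does occur: with a constant horizon and a collar, the null space can be infinite-dimensional [KS1]. For the regional fractional gradient, another operator defined within $\Omega$, rigidity results are proved in [BGS]. The approach of [KS2] inverts a pseudo-differential operator with slowly varying symbol, and is therefore perturbative.

Our starting point is that $D_\delta=T_\delta\nabla$, where $T_\delta$ is a mollifier of variable radius. Its kernel is a positive superposition of Green functions of balls. Hence $T_\delta\Delta$ is an integro-differential operator with a nonnegative jump kernel, and it obeys a maximum principle for every $\delta$. If $u$ is smooth and $D_\delta u=0$, the Green potential of $\partial_iu$ therefore vanishes.

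This is the argument behind the one-radius converse of the mean value theorem, due to Volterra and Kellogg [Ke] and developed in [Bx, He, HN]. Maximum principles for a different operator, the nonlocal Laplacian with constant horizon, are studied in [BGR].

To obtain $L^p$-estimates, we construct a positive solution of the adjoint equation and use it as a weight in an energy identity. This device comes from the theory of nondivergence equations [Ba, AL]. The local estimates rest on the symbol bounds of [BMS] and on the Mihlin–Hörmander theorem for quotients of symbols, as in [HKM].

We do not know whether the uniform inequality extends to $p>2$, or whether $1$ is the largest admissible slope.

### 1.3. Outline

Section 2 contains the hypotheses and the multiplier estimates. Section 3 introduces the comparison principle and the dual measure. Section 4 proves the inequalities valid for all exponents, and Section 5 the uniform one. Two local estimates are proved in the appendices.

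## 2. Preliminaries

### 2.1. Notation and classical facts

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^n)$, $(F)_B$ for the mean of $F$ over $B$, and $M$ for the Hardy–Littlewood maximal operator. The Bessel potential space is $H^{s,p}=(1-\Delta)^{-s/2}L^p(\mathbb R^n)$.

A *domain* is a bounded connected open set with Lipschitz boundary. Functions on a domain are extended by zero. For a domain $O$ we put $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus O)$ and

$$\|g\|_{-1,p,O}=\sup\Big\{\int g\varphi\,dx:\ \varphi\in C_c^\infty(O),\ \|\nabla\varphi\|_{p'}\le1\Big\}.$$

We use Hardy's inequality $\|\varphi/d\|_p\le C\|\nabla\varphi\|_p$ on $W^{1,p}_0(O)$. We also use Nečas' inequality

$$
\|u-(u)_O\|_{L^p(O)}\le C\sum_{i=1}^n\|\partial_iu\|_{-1,p,O},\qquad u\in W^{1,p}(O),\tag{2.1}
$$

which is dual to the solvability of the divergence equation [Bo].

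For $a\in L^\infty(O)$, let $Ga\in W_0^{1,2}(O)\cap C(\overline O)$ solve $-\Delta Ga=a$ with zero boundary values. We call $O$ *$p$-regular* if $\Delta:W^{1,p}_0(O)\to W^{-1,p}(O)$ is an isomorphism. Then $O$ is also $p'$-regular, and $\|\nabla Ga\|_p\simeq\|a\|_{-1,p,O}$. By [JK, Theorem 0.5], every domain is $p$-regular for $3/2\le p\le3$, and $C^1$ domains are $p$-regular for all $p$. For $n=1$ this is elementary.

### 2.2. Hypotheses on the kernel

Let $\rho(z)=\bar\rho(|z|)\ge0$ be supported in $\overline{B_1}$, and set $f_\rho(r)=r^{n-2}\bar\rho(r)$. Following [BMS], we assume for some $r_0\in(0,1)$:

- **(H0)** $\rho\in L^1$, normalized by $\int\rho=n$, and $\inf_{B_{r_0}}\rho>0$.
- **(H1)** $f_\rho$ is nonincreasing, and $f_\rho(r)\le\mu f_\rho(r/2)$ on $(0,r_0)$ for some $\mu<1$.
- **(H2)** $f_\rho\in C^\infty(0,\infty)$, and on $(0,r_0)$ one has $f_\rho(r)\le-Crf_\rho'(r)$ and $|f^{(k)}_\rho(r)|\le C_kr^{-k}f_\rho(r)$ for all $k$.
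- **(H3)** For some $\sigma\in(0,1)$ and $c>0$, one has $r^{n+\sigma-1}\bar\rho(r)\ge c\,t^{n+\sigma-1}\bar\rho(t)$ whenever $0<r\le t<r_0$.

The kernels of [KS2] belong to this framework. Define

$$Q(z)=\int_{|z|}^\infty\frac{\bar\rho(r)}r\,dr,\qquad J(z)=-f_\rho'(|z|)\,|z|^{1-n},$$

and put $Q_t=t^{-n}Q(\cdot/t)$ and $J_t=t^{-n-2}J(\cdot/t)$.

The function $Q$ is radially nonincreasing, with $\int Q=1$ and $|z||\nabla Q|=\rho$. Moreover,

$$Q(z)\le C(1-|z|)_+\quad\text{for }|z|\ge\tfrac12.\tag{2.2}$$

The function $J$ is nonnegative, vanishes outside $B_1$, and is bounded outside every neighborhood of $0$. Set $r_1=r_0/2$ and $J^*=\sup_{1/2\le t\le3/2}J_t$. Then

$$J\ge c>0\ \text{ on }B_{r_1}\setminus\{0\},\qquad\int|z|^2J^*(z)\,dz<\infty.\tag{2.3}$$

Both follow from (H0)–(H2). For the second, note that $|z|^2J^*(z)\le C\rho(z/2)$ near $0$.

**Lemma 2.1 (Green representation).** *Let $W\in C^2(B_t(x))$ be bounded, with $\Delta W$ bounded below. Then*

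$$
L_tW(x):=(Q_t*\Delta W)(x)=\int\big(W(x+z)-W(x)-\nabla W(x)\cdot z\big)J_t(z)\,dz.\tag{2.4}
$$

*Proof.* By scaling, let $t=1$. For $0<\tau<1$, the divergence theorem gives

$$\int_{\mathbb S^{n-1}}\big(W(x+\tau e)-W(x)\big)\,de=\int_{B_\tau}\Delta W(x+z)\int_{|z|}^\tau r^{1-n}\,dr\,dz.$$

Multiply by $-f'_\rho(\tau)\ge0$ and integrate over $\tau\in(0,1)$. Since $f_\rho(1)=0$, the resulting weight on the right is $\int_{|z|}^1f_\rho(r)r^{1-n}dr=Q(z)$. $\square$

Let $\eta\in C_c^\infty(\mathbb R^n)$. By (2.4), the commutator $[L_t,\eta]U=L_t(\eta U)-\eta L_tU$ equals

$$U(x)L_t\eta(x)+\int(\eta(x+z)-\eta(x))(U(x+z)-U(x))J_t(z)\,dz .$$

Hence, for $1/2\le t\le3/2$,

$$
|[L_t,\eta]U(x)|\le C_\eta\Big(|U(x)|+\int_{B_t}|z|\,|U(x+z)-U(x)|\,J^*(z)\,dz\Big).\tag{2.5}
$$

### 2.3. Heterogeneous horizons

A *horizon on $O$* is a Borel function $\delta:\mathbb R^n\to[0,\infty)$ with $\delta\le d$. We put $P=\{\delta>0\}$, $Z=\overline O\setminus P$ and

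$$T_\delta g(x)=\int Q(z)\,g(x+\delta(x)z)\,dz .$$

Since $|T_\delta g|\le Mg$ almost everywhere, $T_\delta$ is bounded on $L^p$. We define $D_\delta u=T_\delta\nabla u$ for $u\in W^{1,p}(O)$. For smooth $u$ and $x\in P$, an integration by parts shows that this agrees with (1.1). We write $L_\delta W=T_\delta\Delta W$. This equals $L_{\delta(x)}W(x)$ on $P$ and $\Delta W$ on $Z$.

Suppose that $\delta$ is $\Lambda$-Lipschitz, with $\Lambda\ge1$. Put $B^\kappa(x)=B_{\kappa\delta(x)}(x)$ and $\kappa_*=1/(4\Lambda)$. Then

$$\delta(y)/\delta(x),\ d(y)/d(x)\in[\tfrac34,\tfrac54]\qquad\text{for }y\in B^{\kappa_*}(x).\tag{2.6}$$

For $E\subset P$, define

$$E'=\{x\in P:B^{\kappa_*}(x)\cap E\neq\emptyset\},\qquad E^+=\bigcup_{x\in E'}B^{\kappa_*}(x).$$

If $\kappa\le\kappa_*$, the set $\{x:y\in B^\kappa(x)\}$ contains $B^{4\kappa/5}(y)$ and is contained in $B^{4\kappa/3}(y)$. Fubini's theorem therefore gives, for Borel $E$ and $F\ge0$,

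$$c\int_EF\,dx\le\int_{E'}(F)_{B^\kappa(x)}\,dx\le C\int_{E^+}F\,dx.\tag{2.7}$$

### 2.4. Fourier multiplier estimates

The function $\widehat Q$ is smooth and positive. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, it satisfies

$$\widehat Q(\xi)\ge c\langle\xi\rangle^{\sigma-1},\qquad|\partial^\alpha\widehat Q(\xi)|\le C_\alpha\langle\xi\rangle^{-|\alpha|}\widehat Q(\xi)\tag{2.8}$$

for every multi-index $\alpha$. See [BMS, Lemmas 4.3 and 4.10, and (5.1)], or the summary in [HKM, Section 2.5].

**Lemma 2.2.** *Let $1<q<\infty$ and $0<\gamma\le1$. There is $\varepsilon_q\in(0,\frac12]$, depending only on $n,q,\rho$, such that for all $g\in\mathcal S(\mathbb R^n)$:*

1. $\|g\|_{H^{\sigma-1,q}}\le C\|Q*g\|_q$;
2. $\big\|\sup_{\gamma\le t\le2}|Q_t*g|\big\|_q\le C_\gamma\|Q*g\|_q$;
3. $\big\|\sup_{|t-1|\le\varepsilon_q}|Q_t*g-Q*g|\big\|_q\le\frac14\|Q*g\|_q$.

*Moreover, $g\mapsto Q*g$ is a bijection of $\mathcal S(\mathbb R^n)$.*

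*Proof.* By (2.8) and the chain rule, $|\partial^\alpha(1/\widehat Q)|\le C_\alpha\langle\xi\rangle^{-|\alpha|}/\widehat Q$. Together with the lower bound on $\widehat Q$, this proves the last assertion.

Integrating $\nabla\log\widehat Q$ along rays gives $\widehat Q(t\xi)\simeq\widehat Q(\xi)$ for $\gamma\le t\le2$. By the Leibniz rule, the symbols

$$\frac{\langle\xi\rangle^{\sigma-1}}{\widehat Q(\xi)}\qquad\text{and}\qquad\frac{\xi\cdot(\nabla\widehat Q)(t\xi)}{\widehat Q(\xi)}$$

satisfy the Mihlin–Hörmander condition, uniformly in $t\in[\gamma,2]$. The first yields (1). The second yields $\|\partial_t(Q_t*g)\|_q\le C_\gamma\|Q*g\|_q$. Integration in $t$ and Minkowski's inequality give (2) and, taking $\gamma=\frac12$, also (3). $\square$

In particular, every measurable function $t(\cdot)$ with $|t-1|\le\varepsilon_q$ satisfies

$$\|Q*g\|_q\le2\,\|x\mapsto(Q_{t(x)}*g)(x)\|_q.\tag{2.9}$$

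## 3. Green potentials and the dual measure

### 3.1. The comparison principle

**Lemma 3.1.** *Let $\delta$ be any horizon on a domain $O$, and let $g\in C^\infty(\overline O)$. If $T_\delta g\ge0$ at every point of $O$, then $Gg\ge0$.*

*Proof.* Since $T_\delta1=1$, we may add a small constant to $g$ and assume $T_\delta g>0$. Suppose that $w=Gg$ has a negative minimum, attained at $x\in O$. Then $L_\delta w(x)\ge0$. This follows from (2.4) if $\delta(x)>0$, and from $\Delta w(x)\ge0$ otherwise. It contradicts $L_\delta w=-T_\delta g<0$. $\square$

For the rest of this section, $\delta$ is a $\Lambda$-Lipschitz horizon on $O$.

**Lemma 3.2 (Dual measure).** *Let $0\le a\in L^\infty(O)$ and $h=Ga$. There is a finite measure $m\ge0$ on $\overline O$ such that*

$$\int T_\delta g\,dm=\int gh\,dx\tag{3.1}$$

*for every Borel function $g$ on $\overline O$ that is bounded below.*

*Proof.* Since $\delta$ is continuous, $T_\delta(C^\infty(\overline O))$ is a subspace of $C(\overline O)$, and it contains $1$. By Lemma 3.1, the functional

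$$T_\delta g\mapsto\int a\,Gg\,dx=\int gh\,dx$$

is well defined and positive on this subspace. Its norm therefore equals its value at $1$. A norm-preserving extension to $C(\overline O)$ is again positive, so it is given by a measure $m\ge0$.

As functionals of $g$, both sides of (3.1) are finite Borel measures. They agree on smooth functions, hence they coincide. $\square$

We record three consequences. First, testing with $g=\Delta V$ gives

$$\int L_\delta V\,dm=-\int aV\,dx,\qquad V\in C_c^\infty(O).\tag{3.2}$$

Second, let $r>0$ and $r\ge\delta(x_0)$. The indicator $g$ of $B_{3\Lambda r}(x_0)$ satisfies $T_\delta g=1$ on $B_r(x_0)\cap\overline O$. Therefore

$$m(B_r(x_0))\le\int_{B_{3\Lambda r}(x_0)}h\,dx.\tag{3.3}$$

Third, $T_\delta1_E\ge1_E$ for Borel sets $E\subset Z$. If $\Lambda=1$, equality holds, because the balls $B_{\delta(x)}(x)$ do not meet $Z$. Thus

$$m\le h\,dx\ \text{ on }Z,\qquad\text{with equality if }\Lambda=1.\tag{3.4}$$

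In particular, $m(\partial O)=0$.

### 3.2. The energy identity

Given $g\in C_c^\infty(O)$, we write from now on

$$W=-Gg,\qquad f=T_\delta g,\qquad\text{so that}\quad\Delta W=g,\quad L_\delta W=f.$$

For a smooth convex function $\Phi\ge0$ with $\Phi(0)=0$, put $\Gamma_\Phi=L_\delta(\Phi(W))-\Phi'(W)f$. On $Z\cap O$ this equals $\Phi''(W)|\nabla W|^2$. For $x\in P$, Lemma 2.1 gives

$$
\Gamma_\Phi(x)=\int\big[\Phi(W(y))-\Phi(W(x))-\Phi'(W(x))(W(y)-W(x))\big]J_{\delta(x)}(y-x)\,dy.\tag{3.5}
$$

Hence $\Gamma_\Phi\ge0$.

**Lemma 3.3.** *With $a$ and $m$ as in Lemma 3.2,*

$$\int a\,\Phi(W)\,dx+\int\Gamma_\Phi\,dm=-\int\Phi'(W)f\,dm.\tag{3.6}$$

*Proof.* The function $\Delta\Phi(W)=\Phi'(W)g+\Phi''(W)|\nabla W|^2$ is integrable and bounded below. Testing $\Delta W=g$ with $\Phi'(W)h\in W_0^{1,2}(O)$ gives

$$\int h\,\Delta\Phi(W)\,dx=-\int\nabla h\cdot\nabla\Phi(W)\,dx=-\int a\,\Phi(W)\,dx.$$

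By (3.1), the left-hand side equals $\int(\Gamma_\Phi+\Phi'(W)f)\,dm$. $\square$

### 3.3. Integrability of the dual measure

To *normalize at* $x_0\in P$, put $\delta_0=\delta(x_0)$ and compose all objects with $x\mapsto x_0+\delta_0x$. Then multiply $\delta$ and $W$ by $\delta_0^{-1}$, $g$ and $f$ by $\delta_0$, $a$ by $\delta_0^2$, and the measure $m$ by $\delta_0^{-n}$. This preserves $\Lambda$ and all the relations above, and achieves $x_0=0$ and $\delta(0)=1$.

The next lemma is proved in Appendix A.

**Lemma 3.4.** *The measure $m$ has a density, again denoted by $m$. For each $q\in(1,\infty)$ there are $\kappa_q\in(0,\kappa_*]$ and $C$, depending only on $n,q,\rho,\Lambda$, such that for all $x\in P$,*

$$
(m^q)_{B^{\kappa_q}(x)}^{1/q}\le C\delta(x)^2(a^q)^{1/q}_{B^{\kappa_*}(x)}+C\sum_{k\ge0}4^{-k}(h)_{B^{3\Lambda2^k}(x)}.\tag{3.7}
$$

This gives a quantitative form of injectivity for every Lipschitz horizon.

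**Proposition 3.5.** *If $O$ is $p$-regular, then $\|W/d\|_p\le C\|d\,f\|_p$, where $C$ depends only on $O,p,\rho,\Lambda$.*

*Proof.* Let $0\le a\in L^\infty(O)$. Apply (3.6) with $\Phi(t)=\sqrt{t^2+\varepsilon^2}-\varepsilon$ and let $\varepsilon\to0$. This gives

$$\int a|W|\,dx\le\int|f|\,dm\le\|d\,f\|_p\,\|m/d\|_{p'}.$$

On $B^{3\Lambda2^k}(x)$ we have $d\le C2^kd(x)$. The sum in (3.7) is therefore at most $Cd(x)M(h/d)(x)$. Divide (3.7), with $q=p'$, by $d(x)$. Using (2.6), (2.7), (3.4) and the maximal theorem, we obtain

$$\|m/d\|_{p'}\le C\big(\|d\,a\|_{p'}+\|h/d\|_{p'}\big).$$

Two applications of Hardy's inequality, together with $p'$-regularity, give

$$\|h/d\|_{p'}\le C\|\nabla h\|_{p'}\le C\|a\|_{-1,p',O}\le C\|d\,a\|_{p'}.$$

Thus $\int a|W|\,dx\le C\|d\,f\|_p\|d\,a\|_{p'}$, and the claim follows by duality. $\square$

### 3.4. Estimates at the scale of the horizon

Fix $\kappa>0$ with $5\Lambda\kappa\le\min\{\frac14,\varepsilon_p\}$. For $x\in P$, define

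$$
\omega(x)=\frac{(|W-W(x)|)_{B^1(x)}}{\delta(x)},\qquad o(x)=\frac{\big(|W-(W)_{B^{5\kappa}(x)}|\big)_{B^{5\kappa}(x)}}{\delta(x)},
$$

and put $F=\delta|f|+|\nabla W|+\omega$. The following lemma is proved in Appendix B.

**Lemma 3.6.** *For Borel sets $E\subset P$ and $\theta,\gamma\in(0,1]$,*

$$\|\nabla W\|_{L^p(E)}\le\theta\|F\|_{L^p(E^+)}+C_\theta\|o\|_{L^p(E^+)},\tag{3.8}$$

$$\Big\|\delta\sup_{\gamma\delta\le t\le\delta}|L_tW|\Big\|_{L^p(E)}\le C_\gamma\|F\|_{L^p(E^+)}.\tag{3.9}$$

*Apart from $\theta$ and $\gamma$, the constants depend only on $n,p,\rho,\Lambda,\kappa$.*

## 4. Poincaré inequalities for all exponents

### 4.1. Slowly varying horizons

We first prove a perturbative estimate. It will be needed only where $\delta$ is much smaller than $d$.

**Lemma 4.1.** *There is $\ell=\ell(n,p,\rho)\in(0,1)$ such that, for every domain $O$ and every $\ell$-Lipschitz horizon $\delta$ on $O$,*

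$$\|g\|_{-1,p,O}\le C(O,p,\rho)\,\|d\,T_\delta g\|_p,\qquad g\in C_c^\infty(O).$$

*Proof.* Replacing $\delta$ by $\max\{\delta,\varepsilon d\}$ and letting $\varepsilon\to0$ at the end, we may assume $P=O$. For compactly supported $\varphi\in W^{1,p'}(O)$, put

$$[\varphi]=\big\|d^{-1}(|\varphi|+\delta|\nabla\varphi|)\big\|_{p'},\qquad N=\sup_{[\varphi]\le1}\int g\varphi\,dx\le\|d\,g\|_p<\infty.$$

By Hardy's inequality, $\|g\|_{-1,p,O}\le CN$, so it suffices to bound $N$. Let $R\ge2$ be chosen later, and set $\ell=\varepsilon_p/(100R)$. In the rest of the proof, $C$ depends only on $n,p,\rho$.

*Step 1: localization.* Choose a maximal disjoint family of balls $B^{R/10}(x_j)$. Put $B_j=B^R(x_j)$, $\delta_j=\delta(x_j)$ and $d_j=d(x_j)$. Since $R\delta$ is $\frac1{100}$-Lipschitz, the balls $\frac12B_j$ cover $O$. The balls $4B_j\subset O$ form a locally finite family with overlap at most $C(n)$. On $4B_j$ we have $|\delta/\delta_j-1|\le\varepsilon_p$ and $d\simeq d_j$.

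Take a partition of unity $\chi_j\in C_c^\infty(B_j)$ and cut-offs $\zeta_j\in C_c^\infty(2B_j)$ with $\zeta_j=1$ on $B_j$. Choose them with values in $[0,1]$ and gradients bounded by $C/(R\delta_j)$.

The function $Q_{\delta_j}*(\zeta_jg)$ vanishes outside $3B_j$. We apply Lemma 2.2(1) and (2.9) at scale $\delta_j$, taking $t=\delta/\delta_j$ on $3B_j$ and $t=1$ elsewhere. This gives

$$\Big|\int g\chi_j\varphi\,dx\Big|=\Big|\int\zeta_jg\,\chi_j\varphi\,dx\Big|\le C\|T_\delta(\zeta_jg)\|_{L^p(3B_j)}\,\big\||\varphi|+\delta|\nabla\varphi|\big\|_{L^{p'}(B_j)}.$$

Let $e_j=T_\delta(\zeta_jg)-\zeta_jT_\delta g$ on $3B_j$. Only finitely many $e_j$ are nonzero. Summing over $j$ with Hölder's inequality, we find

$$N\le C\|d\,T_\delta g\|_p+C\Big(\sum_jd_j^p\|e_j\|_{L^p(3B_j)}^p\Big)^{1/p}.\tag{4.1}$$

*Step 2: the commutators.* We have $e_j(x)=\int k_j(x,y)g(y)\,dy$, where

$$k_j(x,y)=Q_{\delta(x)}(y-x)\,(\zeta_j(y)-\zeta_j(x)).$$

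Recall that $|z||\nabla Q|=\rho$ and that $Q$ and $f_\rho$ are nonincreasing. For $x\in3B_j$, it follows that $k_j(x,\cdot)\in W^{1,1}$ and

$$|k_j|+\delta_j|\nabla_yk_j|\le\frac CR\,\delta_j^{-n}(Q+\rho)\Big(\frac{y-x}{2\delta_j}\Big).$$

Given finitely many $\psi_j\in L^{p'}(3B_j)$, put $\varphi_j=\int k_j(x,\cdot)\psi_j(x)\,dx$. This function is supported in $4B_j$. Young's inequality and the bounded overlap yield

$$\sum_j\int e_j\psi_j\,dx=\int g\sum_j\varphi_j\,dx\le N\Big[\sum_j\varphi_j\Big]\le\frac{CN}R\Big(\sum_jd_j^{-p'}\|\psi_j\|_{p'}^{p'}\Big)^{1/p'}.$$

By duality, the last term of (4.1) is at most $CN/R$. For $R$ large it can be absorbed. $\square$

### 4.2. Horizons of arbitrary slope

**Theorem 4.2 (Lower bound for the variable mollifier).** *Let $O$ be a $p$-regular domain, and let $\delta$ be a $\Lambda$-Lipschitz horizon on $O$. Suppose that $\min\{\delta,\gamma d\}$ is $\ell$-Lipschitz for some $\gamma\in(0,1]$. Then*

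$$\|g\|_{-1,p,O}\le C\|d\,T_\delta g\|_p\qquad\text{for all }g\in L^p(O),$$

*where $C$ depends only on $O,p,\rho,\Lambda,\gamma$.*

*Proof.* By density we may take $g\in C_c^\infty(O)$. Let $E_k=\{\delta>4^{-k}\gamma d\}$ for $k=0,1,2$. By (2.6), the ratio $\delta/d$ varies by a factor of at most $(5/3)^2<4$ on each ball $B^{\kappa_*}(x)$. Hence $E_k^+\subset E_{k+1}$.

On $E_2$ we have $d\le16\delta/\gamma$, and therefore $\omega+o\le CM(W/d)$. The maximal theorem and Proposition 3.5 give

$$\|o\|_{L^p(E_2)}\le C\|d\,f\|_p,\qquad\|F\|_{L^p(E_k)}\le C\|d\,f\|_p+\|\nabla W\|_{L^p(E_k)}.\tag{4.2}$$

Put $\tilde\delta=\min\{\delta,\gamma d\}$. Outside $E_0$ we have $T_{\tilde\delta}g=f$. On $E_0$ we have $T_{\tilde\delta}g=L_{\gamma d}W$ and $\gamma\delta\le\gamma d\le\delta$. By $p$-regularity, Lemma 4.1, (3.9) and (4.2),

$$\|\nabla W\|_p\le C\|d\,T_{\tilde\delta}g\|_p\le C\|d\,f\|_p+C\|\nabla W\|_{L^p(E_1)}.$$

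By (3.8) and (4.2),

$$\|\nabla W\|_{L^p(E_1)}\le\theta\|\nabla W\|_p+C_\theta\|d\,f\|_p.$$

Since $\|\nabla W\|_p$ is finite, a small choice of $\theta$ gives $\|\nabla W\|_p\le C\|d\,f\|_p$. Finally, $\|g\|_{-1,p,O}\le\|\nabla W\|_p$. $\square$

**Corollary 4.3 (Poincaré inequality).** *Let $\Omega$ be a domain, $1<p<\infty$, and $\delta$ a Lipschitz horizon on $\Omega$.*

1. *Suppose that $\min\{\delta,\tau\}$ is $\ell$-Lipschitz for some $\tau>0$. This is always the case if $\delta\in C^1(\mathbb R^n)$. Then (1.2) holds for all $u\in W^{1,p}(\Omega)$.*
2. *Suppose that $\Omega$ is $p$-regular and $\delta\ge c_0\operatorname{dist}(\cdot,\partial\Omega)$ in $\Omega$ for some $c_0>0$. Then (1.3) holds for all $u\in W^{1,p}(\Omega)$.*

*Proof.* For (1), let $O$ be a ball of radius $R_O$ containing $\Omega$, and put $\gamma=\min\{\ell,\tau/R_O\}$. Then

$$\min\{\delta,\gamma d\}=\min\{\min\{\delta,\tau\},\gamma d\}$$

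is $\ell$-Lipschitz. For (2), take $O=\Omega$ and $\gamma=\min\{\ell,c_0\}$, so that $\min\{\delta,\gamma d\}=\gamma d$.

In both cases, apply Theorem 4.2 to $g=1_\Omega\partial_iu$. We have $T_\delta g=1_\Omega(D_\delta u)_i$ and $\|\partial_iu\|_{-1,p,\Omega}\le\|g\|_{-1,p,O}$. The conclusions follow from (2.1).

It remains to consider $\delta\in C^1(\mathbb R^n)$. Since $\delta\ge0$, its gradient vanishes on $\{\delta=0\}$. By compactness of $\overline\Omega$, we have $|\nabla\delta|\le\ell$ on $\{\delta\le\tau\}$ for small $\tau$. Hence $\min\{\delta,\tau\}$ is $\ell$-Lipschitz. $\square$

### 4.3. The question of Kreisbeck and Schönberger

The horizons of [KS2] extend by zero to smooth functions on $\mathbb R^n$. We use two results from that paper, neither of which requires its smallness assumption [KS2, Section 1.3(c),(d)]:

- $C^\infty(\overline\Omega)$ is dense in $H^{\rho(\cdot),p}(\Omega)$ for the norm $\|u\|_p+\|D_\delta u\|_p$;
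- the classical trace extends to a bounded operator $\operatorname{Tr}:H^{\rho(\cdot),p}(\Omega)\to W^{1-1/p,p}(\partial\Omega)$.

**Corollary 4.4.** *Let $\Omega,\rho,\delta$ be as in [KS2], without the smallness assumption, and let $1<p<\infty$.*

1. *Inequality (1.2) holds on $H^{\rho(\cdot),p}(\Omega)$. In particular, $D_\delta u=0$ if and only if $u$ is constant.*
2. *Let $\Sigma\subset\partial\Omega$ be a Borel set with $\mathcal H^{n-1}(\Sigma)>0$. Then $\|u\|_p\le C\|D_\delta u\|_p$ for all $u\in H^{\rho(\cdot),p}(\Omega)$ with $\operatorname{Tr}u=0$ on $\Sigma$.*

*Proof.* Part (1) follows from Corollary 4.3(1) by density. For (2), the trace bound and (1) give

$$|(u)_\Omega|\,\mathcal H^{n-1}(\Sigma)^{1/p}=\|\operatorname{Tr}(u-(u)_\Omega)\|_{L^p(\Sigma)}\le C\|D_\delta u\|_p.$$

Combining this with (1) finishes the proof. $\square$

## 5. A Poincaré inequality that is uniform in the horizon

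### 5.1. A lower bound for the dual measure

In Sections 5.1 and 5.2, $\delta\ge0$ is $1$-Lipschitz and vanishes outside $B_1$. We take $O=B_2$ and $a=1$, so that $h=(4-|x|^2)/(2n)$. Thus $h$ is bounded, and it is bounded below on $B_{3/2}\supset P$. All constants are independent of $\delta$.

Lemma 3.4, (2.7) and (3.4) give, for every $q\in(1,\infty)$,

$$(m^q)_{B^{\kappa_q}(x)}\le C_q\quad(x\in P),\qquad\|m\|_q\le C_q.\tag{5.1}$$

The matching lower bound uses that the slope is at most $1$. Put $\bar\kappa=r_1/4$.

**Lemma 5.1.** *For $0<\kappa\le\bar\kappa$ and $x\in P$, we have $m(B^\kappa(x))\ge c_\kappa\delta(x)^n$.*

*Proof.* *Step 1: neighboring balls.* Normalize at $x$, and take $0\le V\in C_c^\infty(B_{\kappa/2})$ with $\int V=1$. We have $|L_\delta V|\le\|\Delta V\|_\infty$ everywhere. By (2.4), $L_\delta V\ge0$ outside $B_\kappa$. By (2.3), $L_\delta V\ge c$ on $B_{\bar\kappa}\setminus B_\kappa$. Since $\int L_\delta V\,dm\le0$ by (3.2), we conclude that

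$$m(B^{\bar\kappa}(x))\le C_\kappa\,m(B^\kappa(x)).\tag{5.2}$$

Put $N(x)=m(B^{\bar\kappa/2}(x))$. If $|x'-x|\le\bar\kappa\delta(x)/4$, then $B^{\bar\kappa/2}(x')\subset B^{\bar\kappa}(x)$. Hence

$$N(x')\le CN(x)\qquad\text{if }|x'-x|\le\bar\kappa\delta(x)/4.\tag{5.3}$$

By (5.2), it suffices to normalize at an arbitrary point of $P$ and to prove $N(0)\ge c$.

*Step 2: points whose horizon contains the origin well inside.* For $0<\theta\le\frac18$, let

$$X=\{x:|x|\le(1-\theta)\delta(x)\}.$$

Let $x\in X$. From $|\delta(x)-1|\le|x|$ we get $\frac12\le\delta(x)\le1/\theta$, and so $|x|\le1/\theta$. On the segment $[0,x]$ we have $\delta\ge\delta(x)-|x|\ge\theta/2$. Iterating (5.3) along this segment gives $N(x)\le C_\theta N(0)$.

The set $X$ is covered by at most $C_\theta$ balls of radius $\bar\kappa/4$ centered in $X$. Therefore

$$m(X)\le C_\theta N(0).\tag{5.4}$$

*Step 3: the remaining points.* Let $x\notin X$ satisfy $T_\delta1_{B_\theta}(x)>0$. Then $\delta(x)>|x|-\theta$. Together with $\delta(x)\ge1-|x|$, this gives $\delta(x)\ge\frac13$ and $1+|x|\le5\delta(x)$. For $y\in B_\theta$ we have

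$$|y-x|\ge(1-\theta)\delta(x)-\theta\ge(1-4\theta)\delta(x),\qquad\delta(x)-|y-x|\le\delta(y)\le2.$$

By (2.2),

$$Q\big((y-x)/\delta(x)\big)\le C\min\{\theta,1/\delta(x)\}\le C\sqrt{\theta/\delta(x)}.$$

It follows that

$$T_\delta1_{B_\theta}(x)\le C\sqrt\theta\,|B_\theta|\,(1+|x|)^{-n-1/2}\qquad\text{for all }x\notin X.$$

By (3.3), $m(B_r)\le Cr^n$ for $r\ge1$, so that $\int(1+|x|)^{-n-1/2}\,dm\le C$. Since $B_\theta\subset P$, identity (3.1) now yields

$$c|B_\theta|\le\int_{B_\theta}h\,dx=\int T_\delta1_{B_\theta}\,dm\le m(X)+C\sqrt\theta\,|B_\theta|.$$

Fix $\theta$ so small that $C\sqrt\theta\le c/2$. Then (5.4) gives the claim. $\square$

### 5.2. The uniform estimate

**Theorem 5.2 (Uniform lower bound).** *Let $1<p\le2$. There is $C=C(n,p,\rho)$ such that*

$$\|g\|_{-1,p,B_2}\le C\|T_\delta g\|_p$$

*for all $g\in L^p(B_1)$ and all $1$-Lipschitz functions $\delta\ge0$ vanishing outside $B_1$.*

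*Proof.* By density, let $g\in C_c^\infty(B_1)$. We must show that $\|\nabla W\|_p\le C\|f\|_p$.

Fix $r\in(p,\infty)$ with $W_0^{1,p}(B_2)\subset L^r$, and define $q$ by $1/q=(p-1)(1/p-1/r)$. Then $q>p'>1/(p-1)$. In the definition of $o$, fix $\kappa$ with $5\kappa\le\min\{\bar\kappa,\kappa_q,\varepsilon_p\}$.

*Step 1: the energy.* Apply (3.6) to $\Phi_\varepsilon(t)=(t^2+\varepsilon^2)^{p/2}-\varepsilon^p$, and set $\Gamma=\liminf_{k\to\infty}\Gamma_{\Phi_{1/k}}$. Fatou's lemma, Hölder's inequality and (5.1) give

$$\|W\|_p^p+\int\Gamma\,dm\le p\int|W|^{p-1}|f|\,dm\le C\|f\|_p\|\nabla W\|_p^{p-1}.$$

Multiplying by $\|W\|_p^{2-p}\le C\|\nabla W\|_p^{2-p}$, we obtain

$$\|W\|_p^2+\|W\|_p^{2-p}\int\Gamma\,dm\le C\|f\|_p\|\nabla W\|_p.\tag{5.5}$$

We have $\Phi_\varepsilon''(t)\ge p(p-1)(t^2+\varepsilon^2)^{p/2-1}$. Hence $|\nabla W|^2\le C\Gamma|W|^{2-p}$ at all points of $Z\cap O$ where $\Gamma$ is finite. For $x\in P$, formula (3.5) gives

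$$\Gamma(x)\ge c\int\frac{|W(y)-W(x)|^2}{(|W(x)|+|W(y)|)^{2-p}}\,J_{\delta(x)}(y-x)\,dy,\tag{5.6}$$

with the convention $0/0=0$.

*Step 2: the local region.* By (3.4), $m=h\ge c$ on $Z\cap B_{3/2}$. Hölder's inequality gives

$$\|\nabla W\|^2_{L^p(Z\cap B_{3/2})}\le C\|W\|_p^{2-p}\int\Gamma\,dm.$$

In $B_2\setminus\overline{B_1}$ the function $W$ is harmonic, and it vanishes on $\partial B_2$. Hence $|\nabla W|\le C\|W\|_p$ on $B_2\setminus B_{3/2}$. By (5.5),

$$\|\nabla W\|_{L^p(Z)}^2\le C\|f\|_p\|\nabla W\|_p.\tag{5.7}$$

*Step 3: the nonlocal region.* Let $x_0\in P$, $\delta_0=\delta(x_0)$ and $B=B^{5\kappa}(x_0)$. For distinct $x,y\in B$, (2.3) gives $J_{\delta(x)}(y-x)\ge c\delta_0^{-n-2}$. Use (5.6), the Cauchy–Schwarz inequality and the concavity of $t\mapsto t^{2-p}$. For $m$-almost every $x\in B$, we obtain

$$o(x_0)\le\frac2{\delta_0}(|W-W(x)|)_B\le C\,\Gamma(x)^{1/2}\big(|W(x)|+(|W|)_B\big)^{1-p/2}.$$

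Integrate over $B$ with respect to $m$. By Lemma 5.1, $m(B)\ge c|B|$. Therefore

$$o(x_0)^2\le C(\Gamma m)_B\,\big((|W|+(|W|)_B)^{2-p}m\big)_B\le C(\Gamma m)_B\,MW(x_0)^{2-p}.$$

The last step uses Hölder's inequality with exponents $1/(2-p)$ and $1/(p-1)$, together with (5.1).

Raise this to the power $p/2$ and integrate over $x_0\in P$. Hölder's inequality, (2.7), the maximal theorem and (5.5) yield

$$\|o\|^2_{L^p(P)}\le C\|W\|_p^{2-p}\int\Gamma\,dm\le C\|f\|_p\|\nabla W\|_p.\tag{5.8}$$

*Step 4: absorption.* The pointwise Poincaré inequality gives $\omega\le CM(|\nabla W|)$. As $\delta\le1$, it follows that $\|F\|_{L^p(P)}\le\|f\|_p+C\|\nabla W\|_p$. Combining (3.8) for $E=P$ with (5.7) and (5.8), we find

$$\|\nabla W\|_p\le\theta\|f\|_p+C\theta\|\nabla W\|_p+C_\theta\|f\|_p^{1/2}\|\nabla W\|_p^{1/2}.$$

Choose $\theta$ small and apply Young's inequality. $\square$

**Corollary 5.3 (Uniform Poincaré inequality).** *Let $\Omega$ be a domain and $1<p\le2$. There is $C=C(\Omega,p,\rho)$ such that (1.2) holds for all $u\in W^{1,p}(\Omega)$ and all $1$-Lipschitz horizons on $\Omega$.*

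*Proof.* Rescale so that $\Omega\subset B_1$. Apply Theorem 5.2 to $g=1_\Omega\partial_iu$ and use (2.1). $\square$

### 5.3. Steep horizons

**Proposition 5.4.** *Let $\Omega=(-1,1)$ and $1<p<\infty$. There is a kernel satisfying (H0)–(H3) for which the optimal constant in (1.2) is unbounded over the horizons $\delta\in C^\infty(\mathbb R)$ that are positive in $\Omega$.*

*Proof.* *Step 1: the kernel.* Let $f_0$ be smooth and nonincreasing, equal to $\frac12$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $f_1(r)=r^{-3/2}f_0(r)$ and $f_\rho=c(f_0+\varepsilon f_1)$, where $c$ is the normalizing constant. For every $\varepsilon>0$, conditions (H0)–(H3) hold with $\sigma=\frac12$ and $r_0$ small. By (2.4), $t^2L_t=c(A_t^0+\varepsilon A_t^1)$, where

$$A^j_tW(x)=-\int_0^1\big(W(x+ts)+W(x-ts)-2W(x)\big)f_j'(s)\,ds.$$

*Step 2: the test functions.* Fix $0<\alpha<1-1/p$. Let $\zeta:\mathbb R\to[0,1]$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. For $\nu>0$, put

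$$W_\nu(x)=\zeta(x/\nu)\,|x|^\alpha\cos\log|x|.$$

Let $r=\max\{|x|,\nu\}$ and $t=Kr$ with $K\ge8$. For $\frac12\le s\le1$ we have $|x\pm ts|\ge2\nu$. Hence, uniformly in $x$ and $\nu$,

$$A^0_tW_\nu(x)=t^\alpha\big(\operatorname{Re}(b\,t^{i})+O(K^{-\alpha})\big),\qquad b=-2\int_{1/2}^1s^{\alpha+i}f_0'(s)\,ds.$$

Here $\operatorname{Re}b>0$, because $\log2<\pi/2$. Fix $K_0\ge8$ so that the error term is at most $|b|/2$ for $K\ge K_0$, and let $K_1=e^{2\pi}K_0$. As $K$ runs through $[K_0,K_1]$, the quantity $\operatorname{Re}(b\,t^i)$ takes both values $\pm|b|$.

We have $|W_\nu(y)|\le|y|^\alpha$ and $|W_\nu''(y)|\le C\max\{|y|,\nu\}^{\alpha-2}$. For $K\in[K_0,K_1]$, the second difference in $A_t^1$ is therefore at most $Cs^2r^\alpha$ in modulus. Thus $|A_t^1W_\nu(x)|\le Cr^\alpha$.

Fix $\varepsilon$ small, independently of $x$ and $\nu$. Then $t\mapsto L_tW_\nu(x)$ changes sign on $[K_0r,K_1r]$. Let $t(x)$ be its smallest zero there. This is a Borel function of $x$.

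*Step 3: the horizons.* Let $x_*=1/(2K_1)$ and $\nu\le x_*$. Define $\delta_\nu(x)=t(x)\le\frac12$ for $|x|\le x_*$, and $\delta_\nu(x)=0$ otherwise.

The function $u_\nu=W_\nu'$ is odd, so $(u_\nu)_\Omega=0$. Its nonlocal gradient $D_{\delta_\nu}u_\nu=L_{\delta_\nu}W_\nu$ vanishes for $|x|\le x_*$ and equals $W_\nu''$ elsewhere. It is therefore bounded uniformly in $\nu$. On the other hand, $\|u_\nu\|_{L^p(\Omega)}\to\infty$ as $\nu\to0$, because $(\alpha-1)p<-1$.

Finally, mollify $\delta_\nu$ and add a small multiple of a fixed smooth horizon that is positive in $\Omega$. This produces smooth horizons, positive in $\Omega$, that converge to $\delta_\nu$ almost everywhere. The corresponding gradients of $u_\nu$ converge in $L^p(\Omega)$ by dominated convergence. $\square$

## Appendix A. Proof of Lemma 3.4

Normalize at the given point. Choose exponents $1=q_0<q_1<\dots<q_N=q$ with $1/q_{j-1}-1/q_j<\sigma/n$. Fix $s_0>0$ with

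$$\Lambda s_0\le\min\{\tfrac14,\varepsilon_{q_1'},\dots,\varepsilon_{q_N'}\},$$

and put $s_j=4^{-j}s_0$. Let

$$A=\|a\|_{L^q(B_{s_0})}+\int(1+|x|)^{-n-2}\,dm.$$

By (3.3) with $r=2^k$, the quantity $A$ is bounded by the right-hand side of (3.7). We prove by induction that

$$\|m\|_{L^{q_j}(B_{s_j})}\le CA.\tag{A.1}$$

For $j=0$ the left-hand side means the total mass, and the bound is clear. The case $j=N$ gives (3.7) with $\kappa_q=s_N$. Together with (3.4), it also gives the absolute continuity of $m$.

Assume (A.1) for $j-1$, and write $s=s_j$. Take $0\le\eta\in C_c^\infty(B_{2s})$ with $\eta=1$ on $B_s$, and set $\tilde m=\eta m$.

*Step 1: the localized equation.* We claim that

$$\Big|\int L_\delta U\,d\tilde m\Big|\le CA\,\|U\|_{W^{1,q_{j-1}'}(\mathbb R^n)},\qquad U\in\mathcal S(\mathbb R^n).\tag{A.2}$$

By (3.2),

$$\int L_\delta U\,d\tilde m=-\int a\eta U\,dx-\int_{B_{4s}}[L_\delta,\eta]U\,dm-\int_{B_{4s}^c}L_\delta(\eta U)\,dm.$$

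The first term is bounded by Hölder's inequality. By (2.5), (2.3) and Minkowski's inequality, the commutator has $L^{q'_{j-1}}(B_{4s})$-norm at most $C\|U\|_{W^{1,q'_{j-1}}}$. The second term is therefore controlled by the induction hypothesis.

For the third term, let $|x|\ge4s$ with $L_\delta(\eta U)(x)\ne0$. Then $|x|/2\le\delta(x)\le1+\Lambda|x|\le C|x|$. Moreover, $|y-x|\ge|x|/2$ for $y\in B_{2s}$. Since $J$ is bounded away from the origin, (2.4) gives

$$|L_\delta(\eta U)(x)|\le C(1+|x|)^{-n-2}\|\eta U\|_1.$$

This proves (A.2).

*Step 2: gain of integrability.* Let $\varphi\in C_c^\infty(\mathbb R^n)$ with $\|\varphi\|_{q_j'}\le1$. By Lemma 2.2, there is $U_0\in\mathcal S(\mathbb R^n)$ with $Q*(\Delta-1)U_0=\varphi$. It satisfies

$$L_1U_0=\varphi+Q*U_0=\varphi-(1-\Delta)^{-1}\varphi,\qquad\|U_0\|_{H^{1+\sigma,q_j'}}\le C.$$

In particular, $\|L_1U_0\|_{q'_j}\le2$. By the Sobolev embedding and the choice of exponents, $\|U_0\|_{W^{1,q'_{j-1}}}\le C$. By Lemma 2.2(3), the function

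$$S=\sup_{|t-1|\le\varepsilon_{q_j'}}|L_tU_0-L_1U_0|$$

satisfies $\|S\|_{q_j'}\le\frac12$.

Let $\vartheta_\varepsilon\ge0$ be an even mollifier. Put $U=\vartheta_\varepsilon*U_0$ and $\tilde m_\varepsilon=\vartheta_\varepsilon*\tilde m$. Each $L_t$ commutes with convolution, so $|L_1U-L_\delta U|\le\vartheta_\varepsilon*S$ on $B_{2s}$. Using $\tilde m\ge0$, (A.2) and the induction hypothesis, we obtain

$$
\begin{aligned}
\int\varphi\,\tilde m_\varepsilon\,dx&=\int L_\delta U\,d\tilde m-\int Q*U\,d\tilde m+\int(L_1U-L_\delta U)\,d\tilde m\\
&\le CA+\int S\,\tilde m_\varepsilon\,dx\le CA+\tfrac12\|\tilde m_\varepsilon\|_{q_j}.
\end{aligned}
$$

The norm $\|\tilde m_\varepsilon\|_{q_j}$ is finite. Taking the supremum over $\varphi$ therefore gives $\|\tilde m_\varepsilon\|_{q_j}\le2CA$. Letting $\varepsilon\to0$ proves (A.1). $\square$

## Appendix B. Proof of Lemma 3.6

Normalize at $x_0\in P$. This leaves the values of $F$ and $o$ unchanged. Let $\overline W=(W)_{B_{5\kappa}}$. Take $\eta\in C_c^\infty(B_{2\kappa})$ with $\eta=1$ on $B_\kappa$, and set $V=\eta(W-\overline W)$.

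*Step 1: freezing the horizon.* For $x\in B_{4\kappa}$, split the integral in (2.5) at $|z|=\kappa$. This gives

$$|L_\delta V(x)|\le C\Big(|f(x)|+|W(x)-\overline W|+\omega(x)+\int_{B_\kappa}|z|\,|W(x+z)-W(x)|\,J^*(z)\,dz\Big).$$

By (2.3) and the classical Poincaré inequality,

$$\|L_\delta V\|_{L^p(B_{4\kappa})}+\|V\|_p\le C\|F\|_{L^p(B_{5\kappa})}.$$

Outside $B_{4\kappa}$ we have $|L_1V|\le C\|V\|_11_{B_2}$. Apply (2.9) to $\Delta V$, with $t=\delta$ on $B_{4\kappa}$ and $t=1$ elsewhere. Together with Lemma 2.2(1), this yields

$$\|V\|_{H^{1+\sigma,p}}+\|L_1V\|_p\le C\|F\|_{L^p(B_{5\kappa})}.\tag{B.1}$$

*Step 2: the gradient.* For functions supported in $B_{2\kappa}$, the embedding $H^{1+\sigma,p}\subset W^{1,p}$ is compact. Ehrling's lemma gives

$$\|\nabla V\|_p\le\theta'\|V\|_{H^{1+\sigma,p}}+C_{\theta'}\|V\|_1\qquad\text{for every }\theta'>0.$$

Hence, for every $\theta>0$,

$$\|\nabla W\|_{L^p(B_\kappa)}\le\theta\|F\|_{L^p(B_{5\kappa})}+C_\theta\,o(0).\tag{B.2}$$

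*Step 3: smaller radii.* Let $x\in B_{\kappa/2}$ and $\gamma\delta(x)\le t\le\delta(x)$. The function $(1-\eta)(W-\overline W)$ vanishes on $B_{\kappa/2}(x)$. By (2.4),

$$|L_tW(x)-L_tV(x)|\le C_\gamma\int_{B_{\delta(x)}(x)}|W-\overline W|\,dy\le C_\gamma\big(\omega(x)+|W(x)-\overline W|\big).$$

Lemma 2.2(2) and (B.1) now give

$$\Big\|\delta\sup_{\gamma\delta\le t\le\delta}|L_tW|\Big\|_{L^p(B_{\kappa/2})}\le C_\gamma\|F\|_{L^p(B_{5\kappa})}.\tag{B.3}$$

Undo the normalization in (B.2) and (B.3), take $p$-th powers, and integrate over $x_0\in E'$. By (2.7) and the inclusion $E'\subset E^+$, we obtain (3.8) and (3.9), after adjusting $\theta$. $\square$

## References

[AL] M. Avellaneda and F.-H. Lin, *Compactness methods in the theory of homogenization II: Equations in non-divergence form*, Comm. Pure Appl. Math. 42 (1989).

[Ba] P. Bauman, *Positive solutions of elliptic equations in nondivergence form and their adjoints*, Ark. Mat. 22 (1984).

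[Bx] J. R. Baxter, *Restricted mean values and harmonic functions*, Trans. Amer. Math. Soc. 167 (1972), 451–463.

[BCM] J. C. Bellido, J. Cueto and C. Mora-Corral, *Non-local gradients in bounded domains motivated by continuum mechanics: Fundamental theorem of calculus and embeddings*, Adv. Nonlinear Anal. 12 (2023).

[BGR] J. C. Bellido, G. García-Sáez and J. C. Rueda-Niño, *Nonlocal gradient, the nonlocal Laplacian and maximum principles*, arXiv:2607.13161.

[BGS] J. C. Bellido, G. García-Sáez and H. Schönberger, *Intrinsic characterizations of Bessel potential spaces on domains using fractional gradients*, arXiv:2611.41015.

[BMS] J. C. Bellido, C. Mora-Corral and H. Schönberger, *Nonlocal gradients: Fundamental theorem of calculus, Poincaré inequalities and embeddings*, arXiv:2402.16487.

[Bo] M. E. Bogovskiĭ, *Solution of the first boundary value problem for an equation of continuity of an incompressible medium*, Dokl. Akad. Nauk SSSR 248 (1979).

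[HN] W. Hansen and N. Nadirashvili, *A converse to the mean value theorem for harmonic functions*, Acta Math. 171 (1993), 139–163.

[HKM] L. Happ, C. Kreisbeck and C. Mora-Corral, *Characterizing nonlocal Sobolev spaces as generalized Bessel potential spaces*, arXiv:2611.20285.

[He] D. Heath, *Functions possessing restricted mean value properties*, Proc. Amer. Math. Soc. 41 (1973), 588–595.

[JK] D. Jerison and C. E. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995), 161–219.

[Ke] O. D. Kellogg, *Converses of Gauss' theorem on the arithmetic mean*, Trans. Amer. Math. Soc. 36 (1934), 227–242.

[KS1] C. Kreisbeck and H. Schönberger, *Non-constant functions with zero nonlocal gradient and their role in nonlocal Neumann-type problems*, arXiv:2402.11308.

[KS2] C. Kreisbeck and H. Schönberger, *Local boundary conditions in nonlocal hyperelasticity via heterogeneous horizons*, arXiv:2509.03468.

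[SD] J. M. Scott and Q. Du, *Nonlocal problems with local boundary conditions I: Function spaces and variational principles*, arXiv:2307.08855.

[SS] T.-T. Shieh and D. Spector, *On a new class of fractional partial differential equations*, Adv. Calc. Var. 8 (2015).

[SLS] S. A. Silling, D. J. Littlewood and P. Seleson, *Variable horizon in a peridynamic medium*, J. Mech. Mater. Struct. 10 (2015), 591–612.

[TD] X. Tian and Q. Du, *Trace theorems for some nonlocal function spaces with heterogeneous localization*, SIAM J. Math. Anal. 49 (2017).
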